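\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{thm:lower} (Restated)}

\begin{document}
\title{A Short Proof of the Space Bound for Sliding Bloom Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Sliding Bloom Filter answers membership queries about the last $n$ elements of a stream, with false positive probability $\eps$ and slack $m$. Naor and Yogev gave the lower bound $n\log\frac1\eps+n\max\{\log\frac nm,\log\log\frac1\eps\}-O(n)$ on its space. We derive this bound from one counting inequality, using no encoding scheme, concentration inequality or auxiliary assumption on the false positives.

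The bound as originally stated needs two side conditions, $\eps\log\frac nm=O(1)$ and $\log\frac1\eps=O(n)$. We prove it whenever they hold, refute it when either fails, and give a corrected bound that needs neither. A short construction supplies the matching space upper bound.
\end{abstract}

\section{Introduction}
A data structure reads a stream and must tell whether a queried element is among the $n$ most recent ones. As in a Bloom filter~\cite{Bloom}, it may save memory by wrongly answering `Yes' with probability $\eps$. It may also answer arbitrarily on the $m$ elements that have just left the window.

Naor and Yogev~\cite{NY} formalized this task, and their main result identifies the two leading terms of the memory it requires. The harder half is the lower bound \cite[Theorem 1.2]{NY}, which states that every such data structure $A$ satisfies
\begin{equation}\label{eq:NY}
|A|\ \ge\ n\log\frac1\eps+n\cdot\max\Big\{\log\frac nm,\ \log\log\frac1\eps\Big\}-O(n),
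\end{equation}
where the term $\log\frac nm$ is omitted if $m=\infty$.

Their proof has two stages. The first assumes that false positives are few at all times simultaneously. It uses the filter to encode a set and a permutation, and then optimizes the length of the encoding by cases. The second stage removes the assumption by running many independent copies of the filter on a larger universe and applying Azuma's inequality. We replace the first stage by one inequality, applied with two choices of weights. The inequality involves only the \emph{expected} number of false positives, so the second stage is not needed.

\subsection{Problem Definition}
We use the definition of~\cite{NY}. Let $U$ be a universe of size $u$, let $0<\eps<1$ and $n<\eps u$, and let $m$ be a positive integer or $\infty$. A randomized algorithm $A$ receives $x_1,x_2,\ldots\in U$ one at a time. Time $t$ is the moment after $x_t$ has been processed, and the \emph{window} then consists of positions $t-n+1,\dots,t$. We say that $A$ \emph{accepts} $x$ if it answers `Yes' to the query $x$. It is an $(n,m,\eps)$-\emph{Sliding Bloom Filter} if, for every fixed stream and every time:
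\begin{enumerate}
\item each of the last $n$ elements is accepted with probability $1$;
\item each $x\in U$ that is not among the last $n+m$ elements is accepted with probability at most $\eps$.
\end{enumerate}
The size of its memory in bits is $|A|$, so the memory has at most $2^{|A|}$ possible contents. Logarithms are to base $2$. Throughout, we write
\[
L=\log\frac1\eps,\qquad L^*=\min\{L,n\},\qquad \Lambda=\max\Big\{0,\log\frac nm\Big\},
\]
with $\Lambda=0$ when $m=\infty$.

\subsection{Our Contributions}
We first give an upper bound. It shows how large a lower bound can be, and is not used in proving one.

\begin{theorem}\label{thm:upper}
Fix $0\le\gamma<1$. For all parameters there is an $(n,m,\eps)$-Sliding Bloom Filter with
\[
|A|\ \le\ nL+(1-\gamma\eps)\,n\cdot\max\{\Lambda,\log L^*\}+O(n+\log u),
\]
where the hidden constant depends only on $\gamma$.
\end{theorem}

Our main contribution is the proof of the following theorem.

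\begin{theorem}\label{thm:lower}
Every $(n,m,\eps)$-Sliding Bloom Filter with $n<\eps u$ and $\eps\le1/2$ satisfies
\[
|A|\ \ge\ nL+n\cdot\max\{(1-\eps)\Lambda,\ \log L^*\}-9n .
\]
\end{theorem}

This differs from \eqref{eq:NY} in the factor $1-\eps$ and in having $L^*$ in place of $L$. Both changes are forced, and the theorem yields \eqref{eq:NY} in every range where \eqref{eq:NY} is true, including $\eps>1/2$.

\begin{corollary}\label{cor:range}
Consider any family of triples $(n,m,\eps)$. The bound \eqref{eq:NY} holds throughout the family, for all $u>n/\eps$, if and only if $\eps\Lambda=O(1)$ and $L=O(n)$ on the family.
\end{corollary}

For example, when $m=1$ and $\eps=1/\sqrt{\log n}$, the right side of \eqref{eq:NY} is too large by order $n\sqrt{\log n}$. The conclusion of~\cite{NY} about the two leading terms for $\eps=o(1)$ is unaffected as long as $L=O(n)$. When $\eps\Lambda=O(1)$ and $\log u=O(n)$, our two theorems determine the optimal space up to $O(n)$ bits. This paper concerns space only: we do not reprove the constant-time implementation in \cite[Theorem 1.1]{NY}.

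The idea of the lower bound is to charge each element for the memory it occupies over its whole life. Suppose that it is still accepted for $\Delta$ steps after leaving the window. Our inequality charges it $L+\log L^*-\Delta L/n-O(1)$ bits in each of its $n$ steps inside the window, and $L-O(1)$ bits in each of the $\Delta$ extra steps. When we sum over time, the two terms $\Delta L$ cancel, and nothing is left to optimize.

\subsection{Related Work and Background}
The closest work is~\cite{NY}, whose numbering and statements we quote from the arXiv version. We take three ideas from its lower bound: a periodic stream on $2n$ distinct elements, the number of steps until the filter can reject a given element, and the trade-off between remembering old elements and remembering arrival times. The weights and the cancellation are our contribution. The two side conditions can be traced in the original proof. It bounds the total overstay $\lambda$ by $nm$, although an $\eps$ fraction of the elements may overstay by more than $m$ steps. Also, its minimizer $\lambda=n^2/L-n$ is negative when $L>n$.

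Carter et al.~\cite{CFGMW} proved the bound $nL$ for static filters over large universes, and introduced the fingerprint method that we use in Section~\ref{sec:upper}. Lovett and Porat~\cite{LP} and Kuszmaul and Walzer~\cite{KW} showed that supporting updates costs more. Pagh, Segev and Wieder~\cite{PSW} studied sets of unknown size, and the second term of their lower bound also carries a factor $1-O(\eps)$. Later work on sliding windows includes~\cite{GLN,SBA}. We know of no other proof of \eqref{eq:NY}.

The counting step in Lemma~\ref{lem:main} is a form of the classical fact that $s$ bits of side information increase a gambler's expected log-wealth by at most $s$ \cite[Chapter 6]{CT}. Guo and Li~\cite{GL} give a related treatment of static filters by relative entropy. Using Jensen's inequality to handle a random number of accepted elements is also a known device; see for example~\cite{EBD}. We prove what we need directly.

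\section{The Construction of a Small Sliding Bloom Filter}\label{sec:upper}
We prove Theorem~\ref{thm:upper}. As in~\cite{NY}, we group the stream into generations and store fingerprints. We add one exceptional generation in every $n$ steps, at a random offset, inside which arrival times are not recorded. This enlarges an example from \cite[Section 3]{NY}, a filter that accepts everything at one random step. Set
\[
g=\min\{m,\,n,\,\lceil n/L\rceil\},\qquad b=\lfloor\gamma\eps n\rfloor,\qquad F=\Big\lceil\frac{2n}{(1-\gamma)\eps}\Big\rceil .
\]
Choose a hash function $h:U\to\{0,\dots,F-1\}$ under which any two distinct elements collide with probability at most $1/F$. Such a function can be described in $O(\log u)$ bits~\cite{CW}.

Independently, cut the integers into periods of length $n$ at a uniformly random offset. The first $b$ positions of each period form an \emph{exceptional} generation. The other positions are cut, in the same way in each period, into $\lceil(n-b)/g\rceil$ \emph{regular} generations of at most $g$ consecutive positions.

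For each generation that meets the window, the filter stores the set of values $h(x_i)$ that have arrived in it. The set is discarded when its generation no longer meets the window. The filter accepts $x$ if $h(x)$ lies in a stored set.

\medskip\noindent\textbf{Correctness:}
Elements of the window are always accepted. Let $x$ be outside the last $n+m$ elements. The oldest position of the window lies in an exceptional generation with probability $b/n\le\gamma\eps$. If it does not, all stored values come from the last $n+g-1\le\min\{n+m,2n\}$ elements, and $x$ collides with one of these with probability at most $2n/F\le(1-\gamma)\eps$. The total error is at most $\eps$.

\medskip\noindent\textbf{Memory consumption:}
A set of at most $k\le n$ fingerprints fits in $k\log(F/k)+O(k)$ bits and can be searched and updated in place. To do so, sort it, write the low $\lceil\log(F/k)\rceil$ bits of each value, and write the gaps between the high parts in unary~\cite{Elias}.

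The window meets at most $\lceil(n-b)/g\rceil+1$ regular generations and at most two exceptional ones. Including $h$, the counters and the work space,
\[
|A|\le(n-b+2g)\log\frac Fg+2b\log\frac Fb+O(n+\log u),
\]
where the middle term is absent if $b=0$. We have $\log(F/k)=L+\log(n/k)+O(1)$ and $k\log(n/k)\le n$. Also $gL\le n+\log u$ and $bL\le n\eps\log\frac1\eps\le n$. Hence
\[
|A|\le nL+(1-\gamma\eps)\,n\log\frac ng+O(n+\log u).
\]
Since $\log(n/g)\le\max\{\Lambda,\log L^*\}$, Theorem~\ref{thm:upper} follows. \qed

\section{A Tight Space Lower Bound}
Let $A$ be an $(n,m,\eps)$-Sliding Bloom Filter with $n<\eps u$ and $\eps\le1/2$, so that $u>2n$. Collect all its coins, including those used by queries, into a string $r$. We allow $A$ to read $r$ and the current time for free. There are only countably many finite streams, so after discarding a null set of strings $r$ we may assume that $A$ never rejects an element of the window.

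Independently of $r$, choose a uniformly random sequence $x_1,\dots,x_{2n}$ of distinct elements, and repeat it forever: $x_{i+2n}=x_i$. Probabilities are over both this stream and $r$. Let $Y_t$ be the set of elements accepted at time $t$. Only $2n$ elements ever appear, so
\begin{equation}\label{eq:Y}
\E|Y_t|\le\eps u+2n\le3\eps u .
\end{equation}

For $x\in U$, let $\ell_t(x)$ be the largest $k\in\{0,\dots,n\}$ such that $A$, continuing from its memory at time $t$ with coins $r$, accepts $x$ at all the times $t,\dots,t+k-1$ \emph{whichever elements arrive next}. Given $r$ and $t$, both $Y_t$ and $\ell_t$ are determined by the memory content. Note that $\ell_t(x)=0$ for $x\notin Y_t$.

A position $i$ in the window at time $t$ stays there through time $i+n-1$. Therefore $\ell_t(x_i)\ge i+n-t\ge1$, and the \emph{overstay}
\[
\Delta_{t,i}=\ell_t(x_i)-(i+n-t)
\]
lies in $\{0,\dots,n-1\}$. The actual stream is one possible continuation, so
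\begin{equation}\label{eq:stay}
x_i\text{ is accepted at each of the $\Delta_{t,i}$ times }\ i+n,\ \dots,\ i+n+\Delta_{t,i}-1 .
\end{equation}

\subsection{The Counting Inequality}

\begin{lemma}\label{lem:main}
Let $q$ be a positive function on $\{0,\dots,n-1\}$ whose values sum to at most $1$. For every $t\ge2n$,
\[
|A|+7n\ \ge\ nL+\sum_{i=t-n+1}^{t}\E\log\big(n\,q(\Delta_{t,i})\big)+L\sum_{i=t-2n+1}^{t-n}\Pr[x_i\in Y_t].
\]
\end{lemma}

\begin{proof}
Extend $q$ by zero to the negative integers. For each of the last $2n$ positions $i$, define weights on $U$ by
\[
w_i(x)=\begin{cases}
\frac n\eps\; q\big(\ell_t(x)-(i+n-t)\big)&\text{if } i>t-n,\\[2pt]
1/\eps&\text{if } i\le t-n\text{ and }x\in Y_t,\\[2pt]
1&\text{if } i\le t-n\text{ and }x\notin Y_t .
\end{cases}
\]
They depend only on $r$ and the memory content at time $t$. The right side of the lemma is exactly $\sum_i\E\log w_i(x_i)$.

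Let $W=\sum_i\sum_{x\in U}w_i(x)$ be the total weight. An element outside $Y_t$ receives total weight $n$. An element of $Y_t$ receives at most $n/\eps$ from the positions in the window, since these evaluate $q$ at distinct points, and $n/\eps$ from the other positions. By \eqref{eq:Y},
\[
\E W\le nu+\frac{2n}\eps\,\E|Y_t|\le7nu .
\]

Fix $r$. For any one memory content, the AM--GM inequality gives
\[
\sum_{z\in U^{2n}}\prod_i w_i(z_i)=\prod_i\sum_{x\in U}w_i(x)\le\Big(\frac W{2n}\Big)^{2n}.
\]
The last $2n$ elements of the stream are uniformly distributed over $(2n)!\binom u{2n}\ge(u/e)^{2n}$ sequences, and they determine the memory content. Grouping these sequences according to the at most $2^{|A|}$ contents, we obtain
\[
\E\Big[\Big(\frac{2n}W\Big)^{2n}\prod_i w_i(x_i)\Big]\le2^{|A|}\Big(\frac eu\Big)^{2n}.
\]
This holds for every $r$, and hence on average over $r$. Applying Jensen's inequality to the logarithm twice gives
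\[
\sum_i\E\log w_i(x_i)\ \le\ |A|+2n\,\E\log\frac{eW}{2nu}\ \le\ |A|+2n\log\frac{7e}2\ \le\ |A|+7n .\qedhere
\]
\end{proof}

\subsection{Two Choices of Weights}

\begin{restated}
Every $(n,m,\eps)$-Sliding Bloom Filter with $n<\eps u$ and $\eps\le1/2$ satisfies
\[
|A|\ \ge\ nL+n\cdot\max\{(1-\eps)\Lambda,\ \log L^*\}-9n .
\]
\end{restated}

\begin{proof}
\textbf{The term $\log L^*$.}
Take $q(k)=(1-2^{-L/n})\,2^{-kL/n}$. Since $1-2^{-y}\ge\frac12\min\{y,1\}$ for $y\ge0$,
\[
\log\big(n\,q(k)\big)\ge\log L^*-1-kL/n .
\]
Let $D_i\le n$ be the number of times among $i+n,\dots,i+2n-1$ at which $x_i$ is accepted. By \eqref{eq:stay} we have $\Delta_{t,i}\le D_i$. So for every $t\ge2n$, Lemma~\ref{lem:main} gives
\begin{equation}\label{eq:Z}
|A|\ge nL+n\log L^*-8n+L\cdot\E Z_t,
\end{equation}
where
\[
Z_t=\sum_{i=t-2n+1}^{t-n}\mathbf 1[x_i\in Y_t]\ -\ \frac1n\sum_{i=t-n+1}^{t}D_i .
\]

Consider $Z_{2n}+\dots+Z_T$. A position $i$ with $2n\le i\le T-2n+1$ contributes $-D_i/n$ at each of the $n$ times $i,\dots,i+n-1$, and a total of $D_i$ over the next $n$ times. Its net contribution is zero. Fewer than $4n$ other positions occur, and each contributes at least $-n$. Thus $Z_{2n}+\dots+Z_T\ge-4n^2$. Averaging \eqref{eq:Z} over $2n\le t\le T$ and letting $T\to\infty$ gives
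\[
|A|\ge nL+n\log L^*-8n .
\]

\medskip\noindent\textbf{The term $(1-\eps)\Lambda$.}
If $m\ge n$, then $\Lambda=0\le\log L^*$ and we are done. Otherwise take $q(k)=\frac1{4m}$ for $k\le m$ and $q(k)=\frac1{2n}$ for $m<k<n$. These values sum to at most $1$, and
\[
\log\big(n\,q(k)\big)\ge\Lambda\cdot\mathbf 1[k\le m]-2 .
\]
If $\Delta_{t,i}>m$, then by \eqref{eq:stay} the element $x_i$ is accepted at time $i+n+m$. At that time it is not among the last $n+m$ elements, because its next occurrence is at position $i+2n$. Hence $\Pr[\Delta_{t,i}>m]\le\eps$. Applying Lemma~\ref{lem:main} at $t=2n$ and dropping its nonnegative last sum gives
\[
|A|\ge nL+(1-\eps)\,n\Lambda-9n .\qedhere
\]
\end{proof}

\subsection{The Range of the Original Bound}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Suppose that $\eps\Lambda\le C$ and $L\le Cn$ for a constant $C\ge1$. If $\eps\le1/2$, then \eqref{eq:NY} follows from Theorem~\ref{thm:lower}, since $(1-\eps)\Lambda\ge\Lambda-C$ and $\log L^*\ge\log L-\log C$. If $\eps>1/2$, then $L<1$ and $\Lambda\le2C$, so the leading terms of \eqref{eq:NY} are at most $(2C+1)n$ and the bound is trivial.

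For the converse, take $u=\lfloor n/\eps\rfloor+1$. Suppose first that $\eps\Lambda$ is unbounded. Whenever $\eps\Lambda\ge1$ we have $L\le1/\eps\le\Lambda\le\log n$, so $\log u=O(n)$. Theorem~\ref{thm:upper} with $\gamma=1/2$ then gives a filter with
\[
|A|\le nL+n\Lambda-\tfrac12\,\eps\Lambda\,n+O(n),
\]
which contradicts \eqref{eq:NY}. Suppose next that $L/n$ is unbounded. Storing the window verbatim takes $n\lceil\log u\rceil+O(n)=nL+n\log n+O(n)$ bits. This is below the right side of \eqref{eq:NY} by at least $n\log(L/n)-O(n)$.
\end{proof}

\end{document}
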